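\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Quantum Breaking of Anharmonic String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rate $W$ at which an atomic chain breaks by tunneling under a weak tension $f$ has been known only through the leading term of $\ln W$, proportional to $f^{-2}$. For a chain with arbitrary anharmonicity we find all remaining terms that do not vanish at $f\to0$, up to one additive constant. At zero temperature $W\propto f^{-3/4-2g}\exp(-A/f^2+B/f)$, where $B$ and $g$ are fixed by the bond energy and by the dependence of the acoustic impedance on tension. The nonlinear motion in imaginary time is solved by a hodograph mapping. A closed formula with the same constant describes the crossover toward thermal activation. We check it against a lattice calculation and a sum rule, and extend it to a chain with a weak link.
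\end{abstract}

\maketitle

\noindent{\it Introduction.}\hskip4mm
A stretched atomic chain is one of the few metastable many-body systems whose quantum decay can be followed analytically. The breaking bond is attached to two long strings that act on it as an ohmic bath~\cite{CL}, and at weak tension $f$ many atoms have to tunnel together. Dyakonov~\cite{Dyakonov} showed by a scaling argument that the logarithm of the breaking rate is then proportional to $-1/f^2$. Levitov, Shytov, and Yakovets~\cite{LSY} found the coefficient,
\be\label{old}
\ln W\simeq-\frac{A}{f^2}\ ,\qquad A=\frac{2E_0^2\rho c}{\pi\hbar}\ ,
\ee
and its dependence on temperature. Here $E_0$ is the bond energy, $\rho$ the density, and $c$ the sound velocity. Kolomeisky and Straley~\cite{KS} identified the tunneling trajectory with a Griffith crack in space and imaginary time. By counting independent trajectories they estimated the prefactor as proportional to $f^4$. In these weak-tension calculations the chain is harmonic away from the tear, and only the leading term of $\ln W$ is controlled. Prefactors have been computed for two related problems, the thermal fracture of a linear solid~\cite{BuchelSethna} and the decay of a relativistic string~\cite{MoninVoloshin}.

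A simple estimate shows how much Eq.~(\ref{old}) leaves out. The tunneling lasts a time $\tau\sim\rho cE_0/f^2$. It produces a strain of order $f$ in a space-time region of area $c\tau^2\propto f^{-4}$, so a term of order $n$ in the elastic energy adds about $f^{n-4}$ to the action. The cubic anharmonicity therefore changes $W$ by a factor that is {\it exponential} in $1/f$. The quartic one is enhanced by a logarithm, because the stress is singular at the tips of the crack, and so it changes the power of $f$. Zero-point motion changes the power as well. On the other hand, the same estimate shows that the list of such effects is finite.

We calculate all of them. The results, Eqs.~(\ref{main}) and (\ref{thermal}), give the rate itself, with a relative error that vanishes at $f\to0$, up to a single factor independent of tension and temperature. The derivation is a systematic long-wave expansion around the single-tear trajectory, of the kind usual in tunneling theory. We do not claim a mathematical theorem about the lattice Hamiltonian.

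\medskip
\noindent{\it Discussion of experiment.}\hskip4mm
The new terms involve two constants $\kappa_{1,2}$, defined in Eq.~(\ref{kappa}). They can be measured without breaking the chain, from the variation of the sound travel time with tension.

As an example, take the Morse bond $U=E_0(1-e^{-\alpha r})^2$, where $r$ is the elongation. Its strength is $f_c=\alpha E_0/2$, and its stiffness under tension is $\alpha^2E_0\,s(1+s)$ with $s=\sqrt{1-f/f_c}$. For heavy atoms, $\Lambda=\sqrt{2ME_0}/\hbar\alpha\gg1$, this gives $\kappa_1=3/(16f_c)$ and $\kappa_2=35/(256f_c^2)$. To leading order in $\Lambda$, Eq.~(\ref{main}) becomes
\be
\ln W=-\frac{8\Lambda}{\pi}\left[\frac{f_c^2}{f^2}-\frac38\,\frac{f_c}{f}
+\frac{35}{1024}\ln\frac{f}{f_c}\right]+{\rm const}\ .
\ee
The second term raises the rate above Eq.~(\ref{old}) by the factor $\exp(3\Lambda f_c/\pi f)$. For $\Lambda=80$, which is about right for a carbon backbone, and $f=0.2f_c$, this factor is $e^{380}$.

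Such a chain still lives far too long for its decay to be seen directly~\cite{KS}, and a direct test needs light atoms and soft bonds. A convenient quantity is the tension at which a given lifetime is reached. With exponential accuracy, anharmonicity shifts its inverse by the constant $\kappa_1$. Under isotopic substitution of heavy atoms, $1/f$ is thus linear in $M^{-1/4}$ with the intercept $\kappa_1$, whereas Eq.~(\ref{old}) gives no intercept. As in Refs.~\cite{LSY,KS}, we consider only longitudinal motion.

\medskip
\noindent{\it Result and method.}\hskip4mm
Consider an infinite chain
$$
{\cal H}=\sum_j\left[\frac{p_j^2}{2M}+U(q_j-q_{j-1})\right]
$$
held at tension $f$. The potential $U$ has one well and approaches its limit at large distance at least as fast as the inverse cube. Let $E_0$ be the energy needed to cut the unstressed chain, and $a(\sigma)$ the mean interatomic spacing at tension $\sigma$. Both refer to the quantum ground state and include zero-point motion. (We need only the derivatives of $a$ at $\sigma=0$, which can be taken from the stable, compressed side.) The acoustic impedance is $Z(\sigma)=[M/a'(\sigma)]^{1/2}$, and $Z_0=Z(0)=\rho c$. We write
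\be\label{kappa}
\sqrt{Z(\sigma)/Z_0}=1-\kappa_1\sigma-\tfrac12\kappa_2\sigma^2+\dots
\ee
Then the breaking rate per bond at $T=0$ and $f\to0$ is
\be\label{main}
W=C_0\,f^{-3/4-2g}
\exp\left[-\frac{2E_0^2Z_0}{\pi\hbar f^2}(1-\kappa_1f)^2\right],
\qquad
g=\frac{\kappa_2E_0^2Z_0}{4\pi\hbar}\ .
\ee
The constant $C_0$ depends on the details of $U$. The relative error is of order $f$, up to logarithms. Even for a harmonic string the prefactor is $f^{-3/4}$. This differs both from the estimate $f^4$ of Ref.~\cite{KS} and from the $f^{-1}$ that the time integral of Ref.~\cite{LSY} would give.

We now set $\hbar=\rho=c=1$. Atoms are labeled by their unstressed position $x$, and $u(x,t)$ is the displacement at imaginary time $t$. Let $P(\tau)$ be the weight, relative to the intact chain, of the histories in which the bond at $x=0$ is open for $|t|<\tau$. As in Ref.~\cite{LSY}, the rate is the integral across the saddle point $\tau_*$,
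\be\label{rate}
W=\int P(\tau_*+it/2)\,dt\ .
\ee
The long-wave action of such a history is $2E_0\tau+S$, where
\be\label{action}
S=\iint\left[\tfrac12u_t^2+{\cal E}(u_x)\right]dx\,dt-f\int L\,dt
\ee
is counted from its value in the intact chain. Here ${\cal E}$ is the exact ground state energy per unit length, and $L$ is the total length including the gap. The local tension and velocity are $\sigma={\cal E}'(u_x)$ and $v=u_t$. For a harmonic string the extremum is~\cite{LSY}
\be\label{harm}
\sigma-iv=\frac{fz}{\sqrt{z^2+\tau^2}}\ ,\quad z=x+it\ ;\qquad
S_{\rm harm}=-\frac\pi2f^2\tau^2\ .
\ee

Let us list what can add to $\ln P$ a term that survives at $f\to0$. On the trajectory $x,t\sim f^{-2}$, the gradients of $u$ are of order $f$, and every further derivative costs $f^2$.

(i) {\it Bulk.} Galilean invariance forbids terms such as $u_t^2u_x$ or $u_t^4$. The leading dispersive term, $u_{xx}^2$, contributes $O(f^2)$. Thus Eq.~(\ref{action}) suffices, with ${\cal E}$ kept to fourth order.

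(ii) {\it Faces of the tear.} A local term with $n$ gradients contributes $f^{n-2}$. The term $n=0$ is $E_0$. Terms containing $u_x$ vanish at a free end, and $u_t$ is a total derivative. This leaves $u_t^2$, whose coefficient, again by Galilean invariance, is half the excess mass of the end. We place the cut midway between two atoms. Each half of the continuum then has the mass of the corresponding half-chain, and the excess is zero. The direct interaction across the gap, whose width is $\sim1/f$, contributes at most $\tau f^3\sim f$.

(iii) {\it Fluctuations.} The short-wave ones are included in $E_0$ and ${\cal E}$. For the long-wave ones each loop costs $1/S\sim f^2$. Only the Gaussian fluctuation factor ${\cal D}$ of the harmonic string survives.

(iv) {\it Tips.} At a distance $s\ll\tau$ from a tip, $|\sigma-iv|=K/\sqrt s$ with $K^2=f^2\tau/2$. Since $K\sim1$, the field is strong within a few atomic spacings, and no expansion applies there. However, this region feels the rest of the chain only through $K$, because the next terms of the field are smaller by $s/\tau\sim f^2$. Each tip therefore gives a factor $F(K)$. It absorbs all dependence on the way the tip is cut off. We do not need to know this function: the saddle point will turn out to be at $K^2=E_0/\pi+O(f)$ for all $f$ and $T$, which is Griffith's criterion.

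With the required accuracy, then,
\be\label{P}
P(\tau)=F^2(K)\,{\cal D}(\tau)\,e^{-2E_0\tau-S(\tau)}\ ,
\ee
where $S(\tau)$ is the extremum of the nonlinear action (\ref{action}).

To find $S(\tau)$, write the equations of motion as
\be\label{eom}
v_t+\sigma_x=0\ ,\qquad \chi(\sigma)\,\sigma_t=v_x\ ,\qquad \chi=Z^{-2}\ .
\ee
By symmetry it is enough to take $x>0$. At $x=0$ we have $\sigma=0$ on the tear and $v=0$ elsewhere. At $x\to\infty$ we have $\sigma\to f$ and $v\to0$. For later use we allow a period $1/T$ in $t$. Let $\Phi(\sigma)$ be the Legendre transform of ${\cal E}$, so that $\Phi''=\chi$. An integration by parts with Eq.~(\ref{eom}) turns the action into
\be\label{dual}
S=-\iint w\,dx\,dt\ ,\qquad
w=\tfrac12v^2+\Phi(\sigma)-\Phi(f)-\Phi'(f)(\sigma-f)\ .
\ee
This is the complementary energy. It is stationary among the fields that obey $v_t+\sigma_x=0$ and the boundary conditions on $\sigma$.

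Equations (\ref{eom}) become linear if $\sigma$ and $v$ are taken as the independent variables. This hodograph mapping is familiar in the theory of shear cracks~\cite{Rice}, and has been applied in imaginary time to the formation of voids in quantum gases~\cite{AbanovGangardt}. It gives
\be\label{hodo}
dt=\chi x_v\,d\sigma-x_\sigma\,dv\ ,\qquad
{\cal L}x\equiv x_{\sigma\sigma}+\chi x_{vv}=0\ .
\ee
Introduce $\mu=Z^{-1/2}$, $y=\int_0^\sigma\mu^2d\sigma$, and $X=\mu x$. Then
\be\label{schr}
X_{yy}+X_{vv}=VX\ ,\qquad
V=\frac{\mu_{yy}}{\mu}=-Z^{3/2}\,\frac{d^2\sqrt Z}{d\sigma^2}\ ,
\ee
and $V(0)=\kappa_2$.

The action takes a simple form in these variables. The area element is
$(x_\sigma^2+\chi x_v^2)\,d\sigma\,dv=\frac12{\cal L}(x^2)\,d\sigma\,dv$, and ${\cal L}w=2\chi$. We move ${\cal L}$ onto $w$ in Eq.~(\ref{dual}) and add the two halves of the chain:
\be\label{X2}
S=-2\iint\chi x^2\,d\sigma\,dv=-2\iint X^2\,dy\,dv\ .
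\ee
There are no boundary terms for the solutions used below. The hodograph domain is the half-plane $y>0$ with a slit along the real axis, and $x=0$ on its boundary. At the image $(\sigma,v)=(f,0)$ of $x=\infty$ the function $w$ has a double zero. The tips go to infinity, where $X=O(|y+iv|^{-2})$ and $w=O(|y+iv|^2)$.

Consider first the reference law $\sqrt Z=1-\kappa_1\sigma$. It has $\mu=1+\kappa_1y$ and $V=0$, and belongs to a known family of linearizable elastic laws~\cite{CekirgeVarley,Rogers}. Its crack can be constructed exactly. Take the solution for a harmonic string with the same $\tau$, but with tension $f'$ and temperature $T'$. Call its coordinates $(X,\Theta)$, call its tension and velocity $(y,v)$, and put
\be\label{map}
\sigma=\frac{y}{1+\kappa_1y}\ ,\qquad
x=\frac{X}{1+\kappa_1y}\ ,\qquad
dt=(1+\kappa_1y)\,d\Theta+\kappa_1X\,dv\ .
\ee
The last expression is Eq.~(\ref{hodo}), and it is a total differential because $y_X+v_\Theta=0$. Since $y\ge0$, the mapping is regular for $\kappa_1\ge0$. Its Jacobian has a fixed sign and it is monotonic on the boundary, so it is one-to-one. (The terms of the expansion in $f$ are polynomials in $\kappa_1$, so the result below holds for either sign.)

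On the tear $X=y=0$. Hence $\sigma=0$ and $dt=d\Theta$, and the tear keeps its length. On the rest of the line $x=0$ we have $v=0$, as required. At $X\to\infty$, Eq.~(\ref{map}) gives $f=f'/(1+\kappa_1f')$ and $1/T=(1+\kappa_1f')/T'$. Finally, $X(y,v)$ is the same function in both problems, so by Eq.~(\ref{X2}) the actions coincide:
\be\label{equiv}
S_{\rm ref}(\tau;f,T)=
S_{\rm harm}\left(\tau;\frac{f}{1-\kappa_1f},\frac{T}{1-\kappa_1f}\right).
\ee
This identity accounts for the cubic anharmonicity in both first and second order.

To the order we need, a general chain differs from the reference one by $\delta\chi=2\kappa_2\sigma^2$, that is, by $\delta\Phi=\kappa_2\sigma^4/6$. This term contributes at order $f^0$. Since (\ref{dual}) is stationary, it can be evaluated on the harmonic solution. Using $\int(\sigma-f)\,dt=0$ at every $x$, we get
\be\label{Q}
S=S_{\rm ref}-\frac{\kappa_2}{6}\,Q\ ,\qquad
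Q=\iint(\sigma^4-f^4)\,dx\,dt\ .
\ee
Near a tip $\sigma=Ks^{-1/2}\cos(\phi/2)$ with $|\phi|<\pi$, and $\int\cos^4(\phi/2)\,d\phi=3\pi/4$. With a cutoff $\delta$ at the two tips, at $T=0$,
\be\label{Q0}
Q=\frac{3\pi}{2}K^4\ln\frac{\tau}{\delta}+{\rm const}\cdot K^4\ .
\ee
The form of the last term follows from scaling, since $f^4\tau^2=4K^4$. It is absorbed in $F$.

It remains to find ${\cal D}$. The part of $u$ even in $x$ does not feel the tear. The odd part obeys a Dirichlet condition at $x=0$ while the bond is intact, and a Neumann condition while it is open. The tips are thus operators that change the boundary condition~\cite{Cardy,AffleckLudwig}. Their dimension follows from the zero-point energy of a segment of length $l$. Changing the condition at one end shifts its universal part by
$$
\frac{\pi}{2l}\sum_{n\ge1}\left[(n-\tfrac12)-n\right]_{\rm reg}
=\frac{\pi}{2l}\left(\frac1{24}+\frac1{12}\right)=\frac{\pi}{16\,l}\ .
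$$
The dimension is therefore $1/16$, and ${\cal D}\propto(2\tau)^{-1/8}$.

Collecting the terms, we have
$$
\ln P=-2E_0\tau+\frac{\pi f^2\tau^2}{2(1-\kappa_1f)^2}
+\left(\frac\pi4\kappa_2K^4-\frac18\right)\ln\tau+2\ln F(K)\ .
$$
The first two terms give the saddle point $\tau_*=2E_0(1-\kappa_1f)^2/\pi f^2$. There $K^2=E_0/\pi+O(f)$, so $F$ is a constant and $\pi\kappa_2K^4/4=g$. The last two terms displace the saddle point, but this changes $\ln P$ only by $O(f^2)$, up to logarithms. The Gaussian integral (\ref{rate}) supplies a factor proportional to $\tau_*^{1/2}$. The prefactor is thus proportional to $\tau_*^{3/8+g}$, and we arrive at Eq.~(\ref{main}).

\medskip
\noindent{\it Finite temperature.}\hskip4mm
Temperature matters when $T\tau\sim1$, that is, at $T\sim f^2$. The counting (i)--(iv) then holds without change, and we need the three ingredients $S_{\rm ref}$, $Q$, and ${\cal D}$ for trajectories of period $1/T$.

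Put $\theta=\pi T\tau$ and $\eta=e^{-2\pi Tz}$. For $x>0$ the harmonic solution of Ref.~\cite{LSY} can be written as
\be\label{harmT}
\zeta\equiv\frac{\sigma-iv}{f}=\frac{1-\eta}{\sqrt{1-2\eta\cos2\theta+\eta^2}}\ ,
\qquad
S_{\rm harm}=\frac{f^2}{\pi T^2}\ln\cos\theta\ .
\ee
At the tips $K^2=f^2\tan\theta/2\pi T$. Equation (\ref{equiv}) gives at once
\be\label{SrefT}
S_{\rm ref}=\frac{f^2}{\pi T^2}\ln\cos\frac{\pi T\tau}{1-\kappa_1f}\ .
\ee
The fluctuation factor is the two-point function of the tips on the boundary of a half-cylinder:
\be\label{DT}
{\cal D}\propto\ell^{-1/8}\ ,\qquad \ell=\frac{\sin2\theta}{\pi T}\ .
\ee

To compute $Q$, expand $\zeta^m=1+\sum_{n\ge1}c^{(m)}_n\eta^n$ and cut off the tips by requiring $|x|>\delta$. Then
$$
\iint(\zeta^m\bar\zeta^{m'}-1)\,dx\,dt=\frac{I_{mm'}}{2\pi T^2}\ ,\qquad
I_{mm'}=\sum_{n\ge1}\frac{c_n^{(m)}c_n^{(m')}}{n}\,e^{-4\pi Tn\delta}\ .
$$
Since $I_{40}=0$ and $\sigma=f(\zeta+\bar\zeta)/2$,
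$$
Q=\frac{f^4}{2\pi T^2}\left(\tfrac12I_{31}+\tfrac38I_{22}\right).
$$
By Eq.~(\ref{dual}), $S_{\rm harm}=-f^2I_{11}/4\pi T^2$, and hence $I_{11}=-4\ln\cos\theta$. Differentiation of Eq.~(\ref{harmT}) gives $\zeta^3=\zeta+\tan\theta\,\partial_\theta\zeta$, so that
$$
I_{31}=\left(1+\tfrac12\tan\theta\,\partial_\theta\right)I_{11}
=-4\ln\cos\theta+2\tan^2\theta\ .
$$
The function $\zeta^2$ is rational, with $c_n^{(2)}=-2\tan\theta\sin2n\theta$. At small $\delta$ this gives $I_{22}=2\tan^2\theta\,\ln(\ell/2\delta)$. Altogether,
\be\label{QT}
Q=2\pi K^4\left[\frac34\ln\frac{\ell}{2\delta}
+\frac{\ln(1+\tan^2\theta)}{\tan^2\theta}+1\right],
\ee
which reduces to Eq.~(\ref{Q0}) at $T\to0$.

The saddle point of $2E_0\tau+S_{\rm ref}$ is at
$$
\tan\frac{\pi T\tau_*}{1-\kappa_1f}=\xi\equiv\frac{2TE_0(1-\kappa_1f)}{f^2}\ .
$$
Up to relative corrections of order $f$, we have there $\tan\theta=\xi$ and again $K^2=E_0/\pi$. The tip factor is therefore the same constant at all temperatures. The second derivative of the action with respect to $2\tau$ is $-E_0/\ell$, so the integral (\ref{rate}) supplies $\sqrt{2\pi\ell/E_0}$. Combining this with Eqs.~(\ref{Q}) and (\ref{SrefT})--(\ref{QT}), and restoring the units, we obtain
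\be\label{thermal}
W=C\,(\omega_D\ell)^{3/8+g}\,(1+\xi^2)^{4g/(3\xi^2)}
\exp\left\{-\frac{E_0(1-\kappa_1f)}{\pi T}
\left[2\arctan\xi-\frac{\ln(1+\xi^2)}{\xi}\right]\right\},
\ee
where
$$
\xi=\frac{2TE_0Z_0(1-\kappa_1f)}{\hbar f^2}\ ,\qquad
\ell=\frac{4E_0Z_0}{\pi f^2(1+\xi^2)}\ ,\qquad
\omega_D=\frac{2Z_0}{M}\ .
$$
The constant $C$ depends on neither $f$ nor $T$. At $\xi\to0$ we recover Eq.~(\ref{main}). If $\kappa_1$ and the prefactor are dropped, we recover the exponent of Ref.~\cite{LSY}. The ratio of the rates at any two weak tensions and two temperatures is now given by $E_0$, $Z_0$, $\kappa_1$, and $\kappa_2$ alone.

Equation (\ref{thermal}) holds for $f\to0$ at any fixed $\xi$, and at large $\xi$ its exponent approaches an activation law. It should not be continued up to $T\sim\hbar\omega_D$. According to Eq.~(\ref{harmT}), the tension in the closed bond is never less than $f\sqrt{1+\xi^2}$. This reaches the bond strength $f_c$ already at $T\sim\hbar\omega_Df/f_c$, where the long-wave description ends. We do not treat higher temperatures.

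\medskip
\noindent{\it Two checks.}\hskip4mm
The first check is a sum rule that ties the temperature dependence to the rate at $T=0$. At $T\tau\ll1$ the thermal phonons are slow compared with the tunneling. Their velocity field drops out by Galilean invariance. They act only as a random addition to the tension, with zero mean and variance $\pi Z(f)T^2/6$. Hence
\be\label{sumrule}
W(f,T)=W(f,0)+\frac{\pi}{12}\,Z(f)\,T^2\,\partial_f^2W(f,0)+\dots
\ee
This is the noise argument for the $T^2$ law of dissipative tunneling~\cite{GWH,MartinisGrabert}, and it was not used above.

Insert Eq.~(\ref{main}), with $g=A\kappa_2/8$ and $Z(f)=(1-\kappa_1f)^2-\kappa_2f^2+O(f^3)$. We find
$$
\frac{Z\,\partial_f^2W}{W}=\frac{4A^2(1-\kappa_1f)^4}{f^6}-\frac{A(9+40g)}{f^4}+O(f^{-3})\ .
$$
Since $\xi^2=2\pi AT^2(1-\kappa_1f)^2/f^4$, the sum rule requires
$$
\ln\frac{W(f,T)}{W(f,0)}=\xi^2\left[\frac{A(1-\kappa_1f)^2}{6f^2}-\frac38-\frac53\,g+O(f)\right]+O(\xi^4)\ .
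$$
Expansion of Eq.~(\ref{thermal}) gives exactly this. The agreement tests the rescaling (\ref{equiv}), the function (\ref{QT}), and the fluctuation exponent. In particular, for a harmonic string with a prefactor $\ell^\nu$ the sum rule reads $24\nu=8\nu+6$, which gives $\nu=3/8$ independently.

The second check is a calculation on the lattice, in the sudden-switching model of Ref.~\cite{LSY}. All bonds are harmonic, with stiffness $k$. One of them can be switched, with a small amplitude $\Delta_0$, to a state of constant energy $E_b$. At $T=0$ the golden rule gives Eq.~(\ref{rate}) with
$$
P(\tau)=\Delta_0^2\,e^{-2E_b\tau}
\left\langle\exp\frac k2\int_{-\tau}^{\tau}r^2dt\right\rangle .
$$
The elongation $r(t)$ of the bond is Gaussian. Its mean is $f/k$, and its spectrum is $k^{-1}[1-|\omega|/\sqrt{\omega^2+\omega_D^2}\,]$ with $\omega_D=2\sqrt{k/M}$. Therefore
\be\label{WH}
P(\tau)=\Delta_0^2\,e^{-2E_b\tau}\,(\det{\cal W}_R)^{-1/2}
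\exp\left[\frac{f^2}{2k\omega_D}\,(1,{\cal W}_R^{-1}1)\right].
\ee
Here ${\cal W}_R$ is the convolution operator with the symbol $|\omega|/\sqrt{1+\omega^2}$ on an interval of length $R=2\omega_D\tau$.

For the symbol $[\omega^2/(1+\omega^2)]^\beta$ the determinant behaves at large $R$ as
$$
e^{-\beta R}\,(R/2)^{\beta^2}\,G^2(1+\beta)/G(1+2\beta)\ ,
$$
where $G$ is the Barnes function~\cite{BasorWidom}. In our case $\beta=1/2$. The exponential turns $E_b$ into $E_0=E_b-\omega_D/4$, and the power reproduces ${\cal D}\propto\tau^{-1/8}$.

Near an end of the interval, ${\cal W}_R^{-1}1$ is proportional to the solution of the homogeneous equation on a half-line. Factorization of the symbol gives its Laplace transform, $\lambda^{-3/2}(1+\lambda)^{1/2}$. At a large distance $s$ from the end it thus behaves as $\sqrt{s+1/2}$. In the interior the symbol is $|\omega|[1+O(\omega^2)]$ and the solution is a semicircle. Matching fixes the diameter at $R+1$, so that
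$$
(1,{\cal W}_R^{-1}1)=\frac\pi8(R+1)^2+o(R)\ .
$$
There is no term $R\ln R$, which confirms the absence of an excess mass in (ii). The term linear in $R$ is the tip factor of (iv), $F^2\propto\exp(\pi K^2/\omega_D)$. For this model we thus obtain Eq.~(\ref{thermal}) with $\kappa_1=g=0$, together with the constant:
\be
C=\frac{2^{1/8}\Delta_0^2}{G(3/2)}\sqrt{\frac{2\pi}{E_0\omega_D}}\;e^{E_0/\omega_D}\ .
\ee

\medskip
\noindent{\it Breaking of a weak link.}\hskip4mm
Suppose now that the chain breaks at a defect. Let $E_0$ be the energy of the defective bond, $\gamma$ its compliance in excess of a regular bond, and $m$ the total excess mass of the atoms near it. The counting (ii) shows that two more terms of order $f^0$ appear on the line $x=0$:
$$
\delta S=\frac m2\int_{\rm open}v^2\,dt
-\frac\gamma2\left(\int_{\rm closed}\sigma^2\,dt-\frac{f^2}{T}\right).
$$
The average of $\zeta^2$ over a period equals one. Hence the expression in parentheses equals $\int_{\rm open}v^2dt$, up to a tip term. From Eq.~(\ref{harmT}),
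$$
\int_{\rm open}v^2\,dt
=f^2\int\frac{\sin^2\pi Tt\;dt}{\sin^2\theta-\sin^2\pi Tt}
=2K^2\left[\ln\frac\ell\delta-\frac{2\theta}{\tan\theta}\right],
$$
where the integral is cut off at $|t|=\tau-\delta$. Apart from a change of $C$, the rate (\ref{thermal}) is therefore multiplied by
\be
(\omega_D\ell)^{-b}\exp\left(2b\,\frac{\arctan\xi}{\xi}\right),\qquad
b=\frac{E_0}{\pi\hbar}\left(\frac{m}{Z_0}-\gamma Z_0\right).
\ee
At $T=0$ the prefactor becomes $f^{-3/4-2g+2b}$. The extra factor adds $b\xi^2/3$ to $\ln W$ at low temperature, again as the sum rule (\ref{sumrule}) requires.

\medskip
In summary, the weak-tension breaking rate of an anharmonic chain is determined, up to one constant, by the bond energy, the acoustic impedance, and the first two derivatives of the impedance with respect to tension. The first derivative rescales tension and temperature in the known exponent, and changes the rate by a factor exponential in $1/f$. The second derivative of $\sqrt Z$, together with the zero-point motion of the string, fixes the power of tension in the prefactor and its dependence on temperature.

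\end{document}
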